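\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\simu}{\mathfrak{sim}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LH}{\mathcal{L}(\mathcal{H})_{\mathrm{sa}}}
\newcommand{\PK}{\mathcal{P}(K)}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\Pg}{P_{\mathrm{g}}}
\newcommand{\Runs}{R_{\mathrm{uns}}}
\newcommand{\Rinc}{R_{\mathrm{inc}}}
\newcommand{\Frow}{\mathcal{F}_{\mathrm{row}}}
\newcommand{\Fcol}{\mathcal{F}_{\mathrm{col}}}
\newcommand{\ev}{\mathrm{ev}}
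\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniqueness of the compact convex structure of measurements and its applications to reconstruction, symmetries, and robustness measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuramochi proved that the post-processing equivalence classes of measurements on a general probabilistic theory $E$ form a compact convex set $\fM(E)$, on which the post-processing order is closed and compatible with mixtures.
We strengthen this existence theorem to a uniqueness theorem.
If $\dim E\neq 2$, every order isomorphism from $\fM(E)$ onto an arbitrary compact convex set with such an order is affine.
The same holds for the set of measurements simulable by a given family, provided its effects span at least three dimensions.
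For a quantum system of any dimension, every such order isomorphism of $\fM(E)$ is also a homeomorphism, so the order determines the whole compact convex structure.
We further show that every affine bijection between two measurement spaces is induced by a linear isomorphism of the systems, which is weakly$\ast$ continuous exactly when the bijection is continuous.
This answers a question of Kuramochi under weaker hypotheses than he proposed, and yields a Wigner-type theorem for the post-processing order.
Examples show that dimension two is a true exception and that the topology need not be unique for general $E$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The most elementary way to compare two measurements is to ask whether one of them can be obtained by classically processing the outcome of the other.
The answer is yes or no.
A quantitative theory needs more: one has to mix measurements in order to speak of noise, and to take limits in order to treat continuous outcomes.

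Kuramochi~\cite{K20} supplied this structure for every general probabilistic theory described by an order unit Banach space $E$ with a Banach predual.
His structure theorem says that the set $\fM(E)$ of post-processing equivalence classes of measurements is a compact convex set, on which the post-processing order satisfies the von Neumann--Morgenstern independence and continuity axioms.
It extends the classical theory of statistical experiments~\cite{Blackwell,LeCam,Torgersen}, and it underlies his formulas for the robustness of unsimulability and of incompatibility.
Robustness formulas have since been obtained for other infinite-dimensional resources~\cite{HKPU,LRTF}, and the post-processing order has been shown to have infinite order dimension~\cite{K21}.

The structure theorem leaves open whether the structure is unique: the same poset might carry other compact convex structures satisfying the same axioms.
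This does happen for closely related posets.
The quantum effects $0\le a\le 1$ form a compact convex set satisfying both axioms, but $a\mapsto 2a(1+a)^{-1}$ is a non-affine order automorphism of it (see~\cite{Semrl} for such maps).
The theorem also leaves open whether $\fM(E)$ remembers $E$.
The second question in the concluding section of~\cite{K20} asks whether a bijection $\fM(E_1)\to\fM(E_2)$ that is simultaneously continuous, affine, and an order isomorphism forces $E_1$ and $E_2$ to be weakly$\ast$ isomorphic.
We know of no earlier answer to either problem.

Our purpose is to settle both.
The main result (Theorem~\ref{thm:main}) is that, for $\dim E\ne2$, the probabilistic mixture is the only mixing operation that makes the poset $\fM(E)$ a compact convex set satisfying the two axioms.
For quantum systems the topology is unique as well (Theorem~\ref{thm:quantum}).
Conversely, the convex structure alone determines both the order and the order unit space $E$ (Theorem~\ref{thm:affine}).

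Automatic affinity of order isomorphisms has a long history, which includes the Alexandrov--Zeeman theorem~\cite{Zeeman} and its extensions to general cones~\cite{NS,AS,LGI}.
There one recognizes extreme half-lines order-theoretically, proves a parallelogram law for them, and adds up parallelograms.
We borrow this outline.
Those theorems, however, concern sets such as cones or whole vector spaces and do not cover $\fM(E)$.
The lines we use are of a different kind.
They consist of mutually incomparable measurements, and we detect them by intersecting two order intervals, one built from the rows and one from the columns of a $3\times3$ grid of effects.
Such grids exist precisely when $\dim E\ge3$.

Section~\ref{sec:prel} recalls the measurement space and two classical representations of its elements.
Section~\ref{sec:convex} proves the uniqueness of the convex structure.
Section~\ref{sec:rec} reconstructs the system and draws the consequences for symmetries and robustness measures.
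Section~\ref{sec:top} treats the topology, and Section~\ref{sec:concl} lists what remains open.

\subsection{The results in the quantum case}

Let $\cH$ be a complex Hilbert space of any dimension and let $\LH$ be the space of bounded self-adjoint operators on it.
Then $\fM(\LH)$ consists of the POVMs on $\cH$ with arbitrary outcome spaces, up to post-processing equivalence.
Our results say the following.
\begin{enumerate}[1.]
\item There is exactly one way to make this poset a compact convex set in which the order is closed and mixing with a fixed element preserves the order.
The convex combination must be the random choice between two POVMs, with the choice recorded.
The topology must be the one generated by the state discrimination probabilities.
\item Every bijection of $\fM(\LH)$ that preserves the post-processing relation in both directions has the form $[\oM]\mapsto[U\oM(\cdot)U^\ast]$, with $U$ unitary or antiunitary.
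\item In particular, such a bijection preserves the robustness of unsimulability and of incompatibility.
These quantities are thus invariants of the yes-or-no relation alone.
\end{enumerate}
All of this holds for a qubit.
For a classical bit the analogues of the first two statements fail, and the robustness of unsimulability is not an order invariant (Example~\ref{ex:bit}).

\section{Preliminaries}\label{sec:prel}

This section fixes the notation and collects known facts.
Vector spaces other than Hilbert spaces are real.
An \emph{order isomorphism} is a bijection that preserves the order in both directions; it is not assumed to be affine or continuous.
A subset of a poset is \emph{lower} if it contains everything below any of its elements.

\subsection{Measurement space}

Let $E$ be an order unit Banach space with order unit $u$ and a fixed Banach predual $E_\ast$.
The positive cone $E_+$ is weakly$\ast$ closed, and it is the dual of the closed generating cone $E_{\ast+}$ \cite[Section~2.1]{K20}.

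A \emph{measurement} is a unital positive linear map $\Gamma\colon F\to E$, where $F$ is the space of real continuous functions on a compact Hausdorff space.
It is a \emph{w$\ast$-measurement} if $F$ has a predual and $\Gamma$ is weakly$\ast$ continuous.
We write $\Gamma\preceq\Lambda$ if $\Gamma=\Lambda\circ\Theta$ for some unital positive linear map $\Theta$.
The equivalence classes $[\Gamma]$ of w$\ast$-measurements form the poset $(\fM(E),\preceq)$.
For a general measurement, $[\Gamma]$ denotes the class of its weakly$\ast$ continuous extension to $F^{\ast\ast}$.
The mixture $\lambda[\Gamma]+(1-\lambda)[\Lambda]$ is the class of $f\oplus g\mapsto\lambda\Gamma(f)+(1-\lambda)\Lambda(g)$.

An \emph{EVM} on an order unit space is a finite family $\oM=(\oM(x))_{x\in X}$ of positive elements, called its effects, that sum to the unit.
A \emph{discrete EVM} on $E$ is a possibly infinite such family, with weakly$\ast$ convergent sum.
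It defines a w$\ast$-measurement $\ell^\infty(X)\to E$, whose class we write as $[\oM]$.
Classes of EVMs are called \emph{finite-outcome}.
The class $[u]$ of the one-outcome EVM is the least element of $\fM(E)$.

For a non-empty finite family $\E=(\varphi_y)_{y\in Y}$ in $E_\ast$, the \emph{gain functional} is
\begin{equation}\label{eq:gain}
\Pg(\E;[\Gamma])=\sup\Big\{\sum_{y\in Y}\varphi_y\big(\Gamma(\oM(y))\big)\ \Big|\ (\oM(y))_{y\in Y}\text{ is an EVM on }F\Big\}.
\end{equation}
For every measurement $\Gamma\colon F\to E$ the right side depends only on $[\Gamma]$ \cite[Section~4.2]{K20}.
For a discrete EVM it equals
\begin{equation}\label{eq:gainfin}
\Pg(\E;[\oM])=\sum_{x\in X}\max_{y\in Y}\varphi_y(\oM(x)).
\end{equation}
The gain functionals generate the \emph{weak topology} on $\fM(E)$.
By \eqref{eq:gainfin}, the map $\oM\mapsto[\oM]$ is continuous on the weakly$\ast$ compact set of EVMs with a fixed finite outcome set.

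\begin{defi}[Ordered compact convex set]
An \emph{ordered compact convex set} is a compact convex subset $S$ of a locally convex Hausdorff space, with a partial order $\preceq$ satisfying the following axioms.
\begin{enumerate}[(i)]
\item (Independence.) If $s\preceq s'$, then $\lambda s+(1-\lambda)t\preceq\lambda s'+(1-\lambda)t$ for all $t\in S$ and $\lambda\in[0,1]$.
\item (Continuity.) The graph of $\preceq$ is closed in $S\times S$.
\end{enumerate}
\end{defi}

\begin{thm}[Kuramochi {\cite[Sections~4 and~5]{K20}}]\label{thm:K}
The following hold.
\begin{enumerate}[1.]
\item $\omega\preceq\nu$ if and only if $\Pg(\E;\omega)\le\Pg(\E;\nu)$ for all $\E$.
\item With the mixture and the weak topology, $\fM(E)$ is an ordered compact convex set, and the gain functionals are affine.
\item Each $\omega\in\fM(E)$ is the weak limit, and the supremum, of an increasing net of finite-outcome elements.
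\item In any ordered compact convex set, $s\preceq t$ if and only if $g(s)\le g(t)$ for all continuous increasing affine functionals $g$.
\end{enumerate}
\end{thm}

From claim~1 and \eqref{eq:gain} we also get, for every measurement $\Gamma\colon F\to E$,
\begin{equation}\label{eq:sup}
[\Gamma]=\sup\{[\Gamma\circ\oM]\mid \oM\text{ is an EVM on }F\}.
\end{equation}
The only continuity of order isomorphisms that is available to us at the outset is the following.

\begin{lemm}\label{lem:mono}
Let $\Phi$ be an order isomorphism from a lower set $\fL\subset\fM(E)$ onto a lower subset of an ordered compact convex set.
If an increasing or decreasing net $(\omega_i)$ in $\fL$ converges weakly to $\omega\in\fL$, then $\Phi(\omega_i)\to\Phi(\omega)$.
\end{lemm}
\begin{proof}
Let $s$ be a cluster point of $(\Phi(\omega_i))$.
Since both orders are closed, $s$ lies between $\Phi(\omega_i)$ and $\Phi(\omega)$ for every $i$.
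The image of $\Phi$ is lower, so $s=\Phi(\gamma)$ for some $\gamma$ lying between $\omega_i$ and $\omega$ for every $i$.
Passing to the limit gives $\gamma=\omega$.
The claim follows by compactness.
\end{proof}

\subsection{Standard measures}\label{subsec:standard}

Let $Q\subset E_+$ be a finite-dimensional closed convex cone containing $u$, and put $W=Q-Q$.
Choose a linear functional $\ell$ on $W$ that is strictly positive on $Q\setminus\{0\}$ and satisfies $\ell(u)=1$.
Then $K=\{p\in Q\mid\ell(p)=1\}$ is compact and convex, and the affine functions on $K$ are the restrictions of linear functionals on $W$.
Let $\PK$ be the set of Borel probability measures on $K$ with barycenter $u$, with the topology of weak convergence.
We write $\mu(f)=\int f\,d\mu$ and
\[
\delta[a]=\ell(a)\,\delta_{a/\ell(a)}\quad(a\in Q\setminus\{0\}),\qquad \delta[0]=0 .
\]
The next proposition is Blackwell's description of experiments by standard measures~\cite{Blackwell,Torgersen}, in the present setting.

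\begin{prop}\label{prop:standard}
There is an affine homeomorphism of $\PK$ onto a lower subset of $\fM(E)$ that sends $\sum_x\delta[\oM(x)]$ to $[\oM]$ for each discrete EVM with effects in $Q$.
Under this map, $\mu\preceq\nu$ if and only if $\mu(f)\le\nu(f)$ for all continuous convex $f\colon K\to\R$.
If $Q=E_+$, the map is onto $\fM(E)$.
\end{prop}

We identify $\PK$ with its image.
For measures, $\preceq$ is always the post-processing order, while $\le$ is the setwise order.

\subsection{Conical measures}\label{subsec:conical}

Let $\cV$ be the vector lattice of real functions on $E_+$ generated by $E_\ast$.
Each $f\in\cV$ can be written as $\max_x\min_y\varphi_{x,y}$ with finitely many $\varphi_{x,y}\in E_\ast$, and also as a difference of two finite maxima of elements of $E_\ast$.
Let $L_+$ be the cone of positive linear functionals on $\cV$.
Its elements are Choquet's \emph{conical measures}~\cite{Choquet}.
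The space $L=L_+-L_+$ is a vector lattice, with
\begin{equation}\label{eq:RK}
(\mu\wedge\nu)(f)=\inf\{\mu(f-g)+\nu(g)\mid g\in\cV,\ 0\le g\le f\}\qquad(f\ge0).
\end{equation}
A positive linear functional on $E_\ast$ is bounded, because $E_{\ast+}$ is closed and generating.
Restriction to $E_\ast$ therefore defines a linear map $r\colon L\to E$.
The evaluation $\ev_a\in L_+$ at $a\in E_+$ satisfies $r(\ev_a)=a$, so $r(L_+)=E_+$.
For statistical experiments the following representation goes back to Le Cam~\cite{LeCam}.

\begin{prop}\label{prop:conical}
There is an affine bijection $\omega\mapsto\hat\omega$ from $\fM(E)$ onto $\{\mu\in L_+\mid r(\mu)=u\}$ that sends $[\oM]$ to $\sum_x\ev_{\oM(x)}$ for each EVM $\oM$.
Moreover, $[\oM]\preceq\omega$ if and only if $\hat\omega=\sum_x\mu_x$ for some $\mu_x\in L_+$ with $r(\mu_x)=\oM(x)$.
\end{prop}

Appendix~\ref{app} contains proofs of both propositions.

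\section{Uniqueness of the convex structure}\label{sec:convex}

For $\fL\subset\fM(E)$, let $V(\fL)$ be the linear span of the effects of all EVMs $\oM$ with $[\oM]\in\fL$.

\begin{thm}[Uniqueness of the convex structure]\label{thm:main}
Let $S$ be an ordered compact convex set.
\begin{enumerate}[1.]
\item If $\dim E\ne2$, every order isomorphism $\Phi\colon\fM(E)\to S$ is affine.
\item More generally, let $\fL\subset\fM(E)$ be a convex lower set with $\dim V(\fL)\ge3$.
Then every order isomorphism $\Phi$ from $\fL$ onto a convex lower subset of $S$ is affine.
\end{enumerate}
\end{thm}

Claim~2 applies to the free sets of the resource theory in~\cite{K20}, namely the sets
\[
\simu(\fL_0)=\{\omega\in\fM(E)\mid \omega\preceq\nu\text{ for some }\nu\in\overline{\conv}\,\fL_0\}
\]
of measurements simulable by a family $\fL_0$.
Claim~1 follows from claim~2, since $V(\fM(E))=E$ and $\fM(E)$ is a point when $\dim E=1$.

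Until the end of the proof we fix $\fL$ and $\Phi$ as in claim~2, and we put
\[
\omega\star\nu=\Phi^{-1}\Big(\frac{\Phi(\omega)+\Phi(\nu)}2\Big)\qquad(\omega,\nu\in\fL).
\]
This operation is commutative and idempotent.
By the independence axiom it is increasing in each argument.
In Sections~\ref{subsec:grids} and~\ref{subsec:par} we also fix $Q$, $W$, and $K$ as in Section~\ref{subsec:standard}, with $\dim W\ge3$.

\subsection{Grids}\label{subsec:grids}

A finite signed measure $\tau$ on $K$ is \emph{balanced} if $\int p\,d\tau(p)=0$.
For linearly independent $b,c\in Q$, we call the balanced measure
\[
d=\delta[b]+\delta[c]-\delta[b+c]
\]
a \emph{splitting along} the segment $R=K\cap\cone\{b,c\}$.
It satisfies $d(f)\ge0$ for convex $f$, with equality if $f$ is affine on $R$.

\begin{defi}[Grid]
Put $c_{\pm1}=1$ and $c_0=-2$.
A \emph{grid} is a signed measure
\begin{equation}\label{eq:grid}
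\sigma=t\sum_{i,j\in\{-1,0,1\}}c_ic_j\,\delta[a+iv+jw],
\end{equation}
where $t\ne0$, the vectors $a,v,w\in W$ are linearly independent, and the nine vectors $a+iv+jw$ lie in $Q$.
Its \emph{rows} are the three segments $R_j=K\cap\cone\{a+jw\pm v\}$, and its \emph{columns} are the three segments $K\cap\cone\{a+iv\pm w\}$.
Its \emph{planes} are the six linear spans of its rows and columns.
Two grids are \emph{transversal} if they have no plane in common.
\end{defi}

The rows are disjoint, and the restriction of $\sigma$ to each row is a splitting or the negative of one.
Hence
\begin{equation}\label{eq:updown}
\sigma=\sigma^\uparrow-\sigma^\downarrow,\qquad |\sigma|=|\sigma^\uparrow|+|\sigma^\downarrow|,
\end{equation}
where $\sigma^\uparrow$ and $\sigma^\downarrow$ are sums of splittings along rows.
There is a second decomposition of this form along the columns.
Let $\Frow(\sigma)$ be the set of continuous convex functions on $K$ that are affine on each row, and define $\Fcol(\sigma)$ in the same way.

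\begin{lemm}\label{lem:test}
If a finite signed Borel measure $\tau$ on $K$ annihilates $\Frow(\sigma)$ and $\Fcol(\sigma)$, then $\tau\in\R\sigma$.
\end{lemm}
\begin{proof}
Choose linear functionals $\xi,\zeta$ on $W$ taking the values $(1,0,0)$ and $(0,0,1)$, respectively, on $(a,v,w)$.
Put $l_j=2j\zeta-j^2\xi$ for $j\in\{-1,0,1\}$.
On $R_j$ we have $l_j-l_m=(j-m)^2\xi>0$ for $m\ne j$.
Thus $f=\max_jl_j$ belongs to $\Frow(\sigma)$.

Let $p\in K$ lie on no row.
Choose $m$ with $f(p)=l_m(p)$, and a linear functional $k$ that is positive at $p$ and negative on $R_m$.
For small $\epsilon>0$, the function $g=l_m+\epsilon k$ satisfies $g<f$ on all three rows, while $p$ lies in the open subset $U=\{g>f\}$ of $K$.
If $\phi\le0$ is continuous and convex and $s\ge0$, then $\max(f,g+s\phi)\in\Frow(\sigma)$.
Therefore
\[
\int(g+s\phi-f)^+\,d\tau=0\qquad(s\ge0).
\]
The integrand vanishes off $U$.
Taking the right derivative at $s=0$ by dominated convergence gives $\int_U\phi\,d\tau=0$.
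Such $\phi$ span a dense subspace of $C(K)$, so $\tau$ vanishes on $U$.
Hence $\tau$ is carried by the rows.

Now let $k$ be any linear functional and fix $m$.
Replacing $l_m$ by $l_m+\epsilon k$ in the definition of $f$, with $\epsilon$ small, gives an element of $\Frow(\sigma)$ that equals $f+\epsilon k$ on $R_m$ and equals $f$ on the other rows.
So the restriction of $\tau$ to each row is balanced.

The same conclusions hold for the columns.
Thus $\tau=\sum_{i,j}m_{ij}\,\delta[a+iv+jw]$ with
\[
\sum_im_{ij}=\sum_ii\,m_{ij}=0\quad\text{for each }j,\qquad \sum_jm_{ij}=\sum_jj\,m_{ij}=0\quad\text{for each }i .
\]
These equations force $(m_{ij})$ to be a multiple of $(c_ic_j)$.
\end{proof}

Grids are special, but they generate all finitely supported directions, even when finitely many planes are forbidden.

\begin{lemm}\label{lem:span}
Let $\mathcal Z$ be a finite set of two-dimensional subspaces of $W$.
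Every finitely supported balanced measure on $K$ is a finite sum of grids none of whose planes belongs to $\mathcal Z$.
\end{lemm}
\begin{proof}
Take any linear functional on the space of finitely supported signed measures that annihilates these grids.
Its value $\phi(b)$ at $\delta[b]$ is a positively homogeneous function of $b\in Q$.
It suffices to show that $\phi$ is the restriction of a linear functional on $W$, since the functional then annihilates every finitely supported balanced measure.

Put $Z=\bigcup\mathcal Z$ and $\Delta_v\phi(a)=\phi(a+v)+\phi(a-v)-2\phi(a)$.
By assumption, $\Delta_w\Delta_v\phi(a)=0$ whenever $a,v,w$ define a grid and $v,w\notin Z$.
We shall remove exceptional directions with the identity
\begin{equation}\label{eq:generic}
2\Delta_w\psi(a)=\Delta_{w+z}\psi(a)+\Delta_{w-z}\psi(a)-\Delta_z\psi(a+w)-\Delta_z\psi(a-w),
\end{equation}
which holds for every function $\psi$ defined at the points involved.

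Fix a non-zero $v\notin Z$, and let $\psi=\Delta_v\phi$ on the open convex set $D=\{a\mid a\pm v\in\inte Q\}$.
Suppose $a,a\pm w\in D\setminus\R v$.
Since $\dim W\ge3$, there are arbitrarily small $z$ with
\[
w\pm z\notin Z\cup\lin\{a,v\},\qquad z\notin Z\cup\lin\{a+w,v\}\cup\lin\{a-w,v\}.
\]
For such $z$ the right side of \eqref{eq:generic} vanishes, so $\Delta_w\psi(a)=0$.

Let $a\in D\setminus\R v$.
The points $na$ $(n=1,2,\dots)$ and $2a\pm v$ also lie in $D\setminus\R v$.
Hence $(\psi(na))_{n\ge1}$ is an arithmetic progression, and homogeneity gives
\[
2\psi(a)=\Delta_{2v}\phi(2a)=\psi(2a+v)+2\psi(2a)+\psi(2a-v)=4\psi(2a).
\]
Iterating, we get $\psi(2^ma)=2^{-m}\psi(a)\to0$.
The progression is therefore zero, and $\psi(a)=0$.

We have shown that $\Delta_v\phi(a)=0$ whenever $a\pm v\in\inte Q$ and $v\notin Z\cup\R a$.
Applying \eqref{eq:generic} to $\phi$, again with small $z$ outside finitely many proper affine subspaces, removes the last restriction.
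By homogeneity $\phi$ is then additive on $\inte Q$, so it agrees there with a linear functional.
Subtracting this functional, we may assume that $\phi=0$ on $\inte Q$.

Finally, let $p\in Q\setminus\{0\}$.
Choose $v,w\in(\inte Q)\setminus Z$ with $p,v,w$ linearly independent, and put $a=p+v+w$.
One of the nine vectors $a+iv+jw$ is $p$, and the other eight lie in $\inte Q$.
Hence $\phi(p)=0$.
\end{proof}

\subsection{A parallelogram law}\label{subsec:par}

We need to know that small perturbations of a measure stay in $\fL$.
Let $\beta$ be a finite positive measure on $K$.
We say that $\mu\in\PK$ \emph{has room for} $\beta$ if $\mu\ge\beta$ and every $\nu\in\PK$ with $\nu\ge\mu-\beta$ belongs to $\fL$.
In that case $\mu\in\fL$, and $\mu$ has room for every smaller positive measure.
The definition also gives the following rule, which we use repeatedly.
\begin{quote}
If $\mu$ has room for $\beta+\beta'$, and $\tau$ is balanced with $|\tau|\le\beta'$, then $\mu+\tau$ has room for $\beta$.
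\end{quote}

\begin{lemm}\label{lem:line}
Let $\sigma$ be a grid.
\begin{enumerate}[1.]
\item If $\mu$ has room for $|\sigma|$, there is a real number $s_\sigma(\mu)$ such that
\[
\mu\star(\mu+\sigma)=\mu+s_\sigma(\mu)\,\sigma .
\]
\item Let $d$ be a splitting along a segment $R$ whose linear span is not a plane of $\sigma$.
If $\mu$ and $\mu+d$ both have room for $|\sigma|$, then $s_\sigma(\mu)=s_\sigma(\mu+d)$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. By \eqref{eq:updown}, both $\mu$ and $\mu+\sigma$ lie between the elements $\mu-\sigma^\downarrow$ and $\mu+\sigma^\uparrow$ of $\fL$.
Since $\star$ is increasing and idempotent, $\nu=\mu\star(\mu+\sigma)$ satisfies
\[
\mu-\sigma^\downarrow\preceq\nu\preceq\mu+\sigma^\uparrow .
\]
In particular $\nu\in\PK$, because $\PK$ is a lower set, and $\nu-\mu$ annihilates $\Frow(\sigma)$.
The decomposition along the columns shows that it also annihilates $\Fcol(\sigma)$.
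Now apply Lemma~\ref{lem:test}.

2. Monotonicity of $\star$ gives $\mu+s_\sigma(\mu)\sigma\preceq\mu+d+s_\sigma(\mu+d)\sigma$.
If a linear functional $k$ does not change sign on $R$, then $d(k^+)=0$, and so
\[
\big(s_\sigma(\mu+d)-s_\sigma(\mu)\big)\,\sigma(k^+)\ge0 .
\]
It suffices to show that $\sigma(k^+)$ takes both signs for such $k$.
For this purpose we may take $t=1$ in \eqref{eq:grid}.

The convex hull of $R$ and the nine atoms of $\sigma$ has a vertex $p\notin R$, since the atoms are not collinear.
This vertex is one of the four corner atoms, and these have positive weight.
Choose $k$ positive at $p$ and negative on $R$ and at the other eight atoms.
Then $\sigma(k^+)>0$.

For the other sign, a direct computation gives
\[
\sigma(k^+)=-2\min\{|k(v)|,|k(w)|\}\qquad\text{if }k(a)=0 .
\]
So we need $k$ that does not change sign on $R$ and satisfies $k(a)=0$ and $k(v)k(w)\ne0$.
Let $\Pi=\lin R$.
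If $a\in\Pi$, then $v,w\notin\Pi$ by assumption, and we take $k$ vanishing on $\Pi$ but at neither $v$ nor $w$.
If $a\notin\Pi$, the functionals that vanish at $a$ and are strictly positive on $R$ form a non-empty open subset of the annihilator of $a$.
This subset is not covered by the two proper subspaces given by $k(v)=0$ and $k(w)=0$.
\end{proof}

\begin{lemm}[Parallelogram law]\label{lem:par}
If $\sigma$ and $\sigma'$ are transversal grids and $\mu$ has room for $|\sigma|+|\sigma'|$, then
\[
\Phi(\mu)+\Phi(\mu+\sigma+\sigma')=\Phi(\mu+\sigma)+\Phi(\mu+\sigma').
\]
\end{lemm}
\begin{proof}
We must show that $\nu_1=\mu\star(\mu+\sigma'+\sigma)$ equals $\nu_2=(\mu+\sigma')\star(\mu+\sigma)$.
Decompose $\sigma'$ along its rows as in \eqref{eq:updown}, and put $\mu_-=\mu-(\sigma')^\downarrow$ and $\mu_+=\mu+(\sigma')^\uparrow$.
One passes from $\mu_-$ to $\mu_+$ by adding three splittings, one along each row of $\sigma'$, and every measure on the way has room for $|\sigma|$.
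By transversality and Lemma~\ref{lem:line}, the numbers $s_\sigma(\mu_-)$ and $s_\sigma(\mu_+)$ have a common value $s$.

Both $\mu$ and $\mu+\sigma'$ lie between $\mu_-$ and $\mu_+$, and these relations persist when $\sigma$ is added to all four measures.
Hence, for $n=1,2$,
\[
\mu_-+s\sigma=\mu_-\star(\mu_-+\sigma)\preceq\nu_n\preceq\mu_+\star(\mu_++\sigma)=\mu_++s\sigma .
\]
The two bounds agree on $\Frow(\sigma')$, so $\nu_1-\nu_2$ annihilates $\Frow(\sigma')$.
The same argument applies to the columns, and Lemma~\ref{lem:test} gives $\nu_1-\nu_2\in\R\sigma'$.

Since $\star$ is commutative, we may exchange $\sigma$ and $\sigma'$ to get $\nu_1-\nu_2\in\R\sigma$.
The two grids are not proportional: otherwise their supports would span the same quadrilateral, and each of its edges would span a common plane.
Therefore $\nu_1=\nu_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

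We first show that $\Phi$ preserves the midpoint of two distinct finite-outcome elements $\omega_0,\omega_1\in\fL$.
Put $\omega_t=(1-t)\omega_0+t\omega_1$.

(Choice of the cone.)
Take finitely many EVMs with classes in $\fL$, including representatives of $\omega_0$ and $\omega_1$, whose effects span a space $W$ of dimension at least three.
Let $Q$ be the cone generated by these effects.
Then $K$ is a polytope.
Also $u\in\inte Q$, because $u$ is a strictly positive combination of all the generators.
The average $\rho\in\PK\cap\fL$ of the chosen classes gives mass greater than some $\epsilon>0$ to every vertex of $K$.
We claim that
\begin{equation}\label{eq:room}
(1-\eta)\delta_u+\eta\kappa\in\fL\qquad(\kappa\in\PK,\ 0<\eta\le\epsilon).
\end{equation}
Indeed, $\kappa\preceq\kappa'$ for some $\kappa'\in\PK$ carried by the vertices, and $\rho=(1-\eta)\kappa''+\eta\kappa'$ for some $\kappa''\in\PK$.
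Since $\delta_u\preceq\kappa''$, the measure in \eqref{eq:room} lies below $\rho$.

(Second differences.)
Put $\tau=\omega_1-\omega_0$.
Applying Lemma~\ref{lem:span} twice, write
\[
\tau=\sum_{i=1}^m\sigma_i=\sum_{j=1}^n\sigma'_j ,
\]
where every grid $\sigma'_j$ is transversal to every grid $\sigma_i$.
Put $\beta=\sum_i|\sigma_i|+\sum_j|\sigma'_j|$.
Suppose $h>0$ and $\mu$ has room for $h\beta$.
For each pair $(i,j)$, Lemma~\ref{lem:par} applies to the grids $h\sigma_i$ and $h\sigma'_j$ at the base point
$\mu+h\sum_{i'<i}\sigma_{i'}+h\sum_{j'<j}\sigma'_{j'}$.
The sum of these $mn$ identities telescopes to
\begin{equation}\label{eq:second}
\Phi(\mu+2h\tau)-2\Phi(\mu+h\tau)+\Phi(\mu)=0 .
\end{equation}

(Making room.)
Since $u\in\inte Q$, for small $c>0$ the measure
$\kappa=c\beta+\delta[u-c\int p\,d\beta(p)]$
is defined and belongs to $\PK$.
For $0<\theta<1$, $0<\eta\le\epsilon$, and $t\in[0,1]$, put
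\[
\mu_t=(1-\theta)\omega_t+\theta\big((1-\eta)\delta_u+\eta\kappa\big).
\]
Any $\nu\in\PK$ with $\nu\ge\mu_t-\theta\eta\kappa$ is given by the same formula with another element of $\PK$ in place of $\kappa$.
By \eqref{eq:room} and convexity, such a $\nu$ lies in $\fL$.
Thus each $\mu_t$ has room for $\theta\eta c\beta$.
Since $\mu_t=\mu_0+t(1-\theta)\tau$, equation \eqref{eq:second} shows that $(\Phi(\mu_{k/N}))_{k=0}^N$ is an arithmetic progression for all large $N$.
Taking $N$ even, we obtain
\[
\Phi(\mu_{1/2})=\tfrac12\big(\Phi(\mu_0)+\Phi(\mu_1)\big).
\]

(Limits.)
As $\eta\downarrow0$, the element $\mu_t$ decreases to $(1-\theta)\omega_t+\theta\delta_u$.
As $\theta\downarrow0$, the latter increases to $\omega_t$.
Two applications of Lemma~\ref{lem:mono} give
\begin{equation}\label{eq:mid}
\Phi(\omega_{1/2})=\tfrac12\big(\Phi(\omega_0)+\Phi(\omega_1)\big).
\end{equation}
Arbitrary $\omega_0,\omega_1\in\fL$ are limits of increasing nets of finite-outcome elements of $\fL$, by Theorem~\ref{thm:K}.
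The midpoints, indexed by the product of the two index sets, increase to $\omega_{1/2}$.
So \eqref{eq:mid} holds in general, again by Lemma~\ref{lem:mono}.

Finally, for each continuous affine functional $g$ on $S$, the function $t\mapsto g(\Phi(\omega_t))$ is a bounded solution of Jensen's equation on $[0,1]$, and hence is affine.
These functionals separate points, so $\Phi$ is affine.\qed

\subsection{The exceptional dimension}

The dimension condition cannot be dropped.
The example below uses a fractional linear map, a known source of order isomorphisms between sets of convex functions~\cite{AFM}.

\begin{exam}[Classical bit]\label{ex:bit}
Every two-dimensional $E$ is isomorphic to $\R^2$ with the coordinatewise order and $u=(1,1)$.
By Proposition~\ref{prop:standard}, $\fM(E)$ is then the set of probability measures on $[-1,1]$ with mean zero.
The map $\mu\mapsto U_\mu$, where $U_\mu(y)=\int|x-y|\,d\mu(x)$, is an order isomorphism onto the set of convex functions on $[-1,1]$ with $|y|\le U(y)\le1$, ordered pointwise.
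Its inverse extends $U$ by $|y|$ outside the interval and takes half the second derivative.
Passing to the sets $\{(y,z)\mid U_\mu(y)\le z\le1\}$, we identify $\fM(E)$ with the compact convex subsets of the triangle $\{|y|\le z\le1\}$ that contain its top edge, ordered by reverse inclusion.

The projective map
\[
(y,z)\mapsto\Big(\frac{2y}{1+z},\frac{2z}{1+z}\Big)
\]
is a bijection of the triangle that fixes the top edge pointwise.
It therefore induces an order automorphism $\Phi$ of $\fM(E)$.
Let $\omega_\lambda$ be the class of the EVM $((\lambda,0),(0,\lambda),(1-\lambda)u)$.
It depends affinely on $\lambda\in[0,1]$ and corresponds to the triangle with lowest vertex $(0,\lambda)$.
Hence $\Phi(\omega_\lambda)=\omega_{2\lambda/(1+\lambda)}$, and $\Phi$ is not affine.\qed
\end{exam}

\section{Reconstruction of the system}\label{sec:rec}

In this section $E_1$ and $E_2$ are order unit Banach spaces with fixed Banach preduals, and subscripts indicate the system to which an object belongs.
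An \emph{isomorphism} $T\colon E_1\to E_2$ is a linear bijection with $Tu_1=u_2$ and $T(E_{1+})=E_{2+}$.

\subsection{Affine bijections}

\begin{thm}[Reconstruction from the convex structure]\label{thm:affine}
Let $\Phi\colon\fM(E_1)\to\fM(E_2)$ be an affine bijection.
Then $\Phi$ is an order isomorphism, and there is a unique isomorphism $T\colon E_1\to E_2$ such that
\begin{equation}\label{eq:induced}
\Phi([\Gamma])=[T\circ\Gamma]
\end{equation}
for every measurement $\Gamma$.
The map $\Phi$ is continuous if and only if $T$ is weakly$\ast$ continuous, and in that case both are homeomorphisms.
\end{thm}

The idea is to recover the vector lattice $L$ from the convex set $\fM(E)$.
The second step of the proof is an instance of van Haandel's uniqueness theorem for Riesz completions~\cite{vH}; we give the short direct argument.

\begin{proof}
Regard $\fM(E)$ as a subset of $L$ by Proposition~\ref{prop:conical}, and put $L^0=r^{-1}(\R u)$.

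(Extension to $L^0$.)
If $\mu\in L_+$ and $r(\mu)=0$, then $\mu=0$, because each $|f|$ with $f\in\cV$ is dominated by an element of $E_{\ast+}$.
Hence $\fM(E)$ is a base of the cone $L^0\cap L_+$.
This cone generates $L^0$: any $\mu\in L^0$ is the difference of $\mu^++\ev_b$ and $\mu^-+\ev_b$, where $b=tu-r(\mu^+)$ and $t$ is large.
Therefore $\Phi$ extends to a linear order isomorphism $\Phi\colon L^0_1\to L^0_2$, and $r_1(\mu)=tu_1$ if and only if $r_2(\Phi\mu)=tu_2$.

(Extension to $L$.)
If $b,b'\in E_+$ are linearly independent, then $\ev_b\wedge\ev_{b'}=0$.
To see this, choose $\varphi\in E_\ast$ with $\varphi(b)>0>\varphi(b')$, and take $g=f\wedge n\varphi^+$ with $n$ large in \eqref{eq:RK}.
Now let $\mu\in L\setminus L^0$.
For large $t$, the elements $b=tu-r(\mu)$ and $b'=b+u$ are positive and linearly independent, so
\[
\mu=(\mu+\ev_b)\wedge(\mu+\ev_{b'}).
\]
Thus every element of $L$ is an infimum of two elements of $L^0$.
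Changing signs, it is also a supremum of two elements of $L^0$.

It follows that, for non-empty finite sets $A,B\subset L^0$, the inequality $\bigwedge A\le\bigwedge B$ holds in $L$ if and only if every lower bound of $A$ in $L^0$ is a lower bound of $B$.
This condition refers only to the order of $L^0$.
Hence
\[
\widetilde\Phi\Big(\bigwedge A\Big)=\bigwedge\Phi(A)
\]
defines an order isomorphism $\widetilde\Phi\colon L_1\to L_2$ extending $\Phi$.
It is positively homogeneous, and it is additive because $\bigwedge A+\bigwedge B=\bigwedge(A+B)$.
So it is linear.

(Construction of $T$.)
By the first step, $\widetilde\Phi$ maps $\ker r_1$ onto $\ker r_2$.
Hence $T\circ r_1=r_2\circ\widetilde\Phi$ defines a unital linear bijection $T\colon E_1\to E_2$.
It is an isomorphism, since $r(L_+)=E_+$ for both systems.
The second statement of Proposition~\ref{prop:conical} now gives
\[
[\oM]\preceq\omega\iff[T\circ\oM]\preceq\Phi(\omega)
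\]
for every EVM $\oM$ on $E_1$.
Every class is the supremum of the finite-outcome classes below it, so $\Phi$ is an order isomorphism.
Then $\Phi([\oM])$ and $[T\circ\oM]$ have the same upper bounds and are therefore equal.
Equation \eqref{eq:induced} follows from \eqref{eq:sup}.

(Uniqueness and continuity.)
We may assume $\dim E_1>1$.
In either system, if $0\le a,b\le u/3$ and $a\notin\R u$, then
\begin{equation}\label{eq:binary}
[(a,u-a)]=[(b,u-b)]\implies a=b .
\end{equation}
Indeed, Proposition~\ref{prop:standard} gives $\delta[a]+\delta[u-a]=\delta[b]+\delta[u-b]$.
So $b$ is $a$ or $u-a$, and the latter is excluded.
Thus $\Phi$ determines $T$ on all such $a$, and these span $E_1$.

If $T$ is weakly$\ast$ continuous, then $\Pg((\varphi_y)_y;\Phi(\omega))=\Pg((\varphi_y\circ T)_y;\omega)$, so $\Phi$ is continuous.
Conversely, suppose $\Phi$ is continuous, and let $(a_i)$ be a bounded net in $E_1$ converging weakly$\ast$ to $0$.
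Choose $c\notin\R u_1$ in the norm interior of $[0,u_1/3]$.
After scaling the net, we have $c+a_i\in[0,u_1/3]$.
Every weak$\ast$ cluster point $b$ of $(T(c+a_i))$ satisfies $[(b,u_2-b)]=[(Tc,u_2-Tc)]$, so $b=Tc$ by \eqref{eq:binary}.
Hence $Ta_i\to0$ weakly$\ast$.
By the Krein--\v{S}mulian theorem, $T$ is weakly$\ast$ continuous.
Finally, $\Phi^{-1}$ is continuous by compactness, so the same argument applies to $T^{-1}$.
\end{proof}

This answers the question of~\cite{K20} affirmatively, and shows that its hypothesis on the order is redundant.

\subsection{Order isomorphisms and symmetries}

By Theorem~\ref{thm:main}, one may instead keep the hypothesis on the order and drop affinity.

\begin{coro}[Reconstruction from the order]\label{cor:order}
Let $\Phi\colon\fM(E_1)\to\fM(E_2)$ be an order isomorphism.
\begin{enumerate}[1.]
\item $E_1$ and $E_2$ are isomorphic. If $\Phi$ is continuous, they are weakly$\ast$ isomorphic.
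\item If $\dim E_1\ne2$, then $\Phi$ has the form \eqref{eq:induced} for a unique isomorphism $T$.
\item If in addition $E_1$ and $E_2$ are the self-adjoint parts of von Neumann algebras, then $T$ is a normal Jordan isomorphism and $\Phi$ is a homeomorphism.
\end{enumerate}
\end{coro}
\begin{proof}
Claim~2 combines Theorems~\ref{thm:main} and~\ref{thm:affine}.
Applied to $\Phi$ or $\Phi^{-1}$, these theorems also give claim~1 unless both spaces are two-dimensional, in which case claim~1 is trivial.
For claim~3, a unital linear order isomorphism between $C^\ast$-algebras is a Jordan isomorphism~\cite{Kad52}.
It preserves suprema of bounded increasing nets, so between von Neumann algebras it is weakly$\ast$ continuous.
\end{proof}

The Jordan automorphisms of $\LH$ are the conjugations by unitary and antiunitary operators~\cite{Kad65}.
This gives the Wigner-type theorem stated in the introduction.
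For $E=\ell^\infty(\Theta)$, the poset $\fM(E)$ is the Blackwell order of statistical experiments with parameter set $\Theta$ \cite[Appendix~D]{K20}.
When $|\Theta|\ge3$, its only automorphisms are therefore those induced by permutations of $\Theta$.

\subsection{Robustness measures}

Let $\varnothing\ne\fL\subset\fM(E)$.
The \emph{robustness of unsimulability} $\Runs(\Gamma;\fL)$ is the infimum of all $t\ge0$ such that $(1+t)\Psi-\Gamma$ is a positive map for some measurement $\Psi$ with the same domain as $\Gamma$ and with $[\Psi]\in\simu(\fL)$.
The \emph{robustness of incompatibility} $\Rinc((\Gamma_x)_x)$ is the infimum of all $t\ge0$ such that each $(1+t)\Psi_x-\Gamma_x$ is positive for some measurements $\Psi_x$ whose classes have a common upper bound.
By the state discrimination formulas of \cite[Sections~6 and~8]{K20}, both quantities depend only on equivalence classes.

\begin{coro}\label{cor:rob}
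Let $\dim E_1\ne2$ and let $\Phi\colon\fM(E_1)\to\fM(E_2)$ be an order isomorphism.
Then
\[
\Rinc\big((\Phi(\omega_x))_x\big)=\Rinc\big((\omega_x)_x\big),\qquad
\Runs\big(\Phi(\omega);\Phi(\fL)\big)=\Runs(\omega;\fL)
\]
for every family $(\omega_x)_x$, every $\omega$, and every non-empty finite $\fL$.
If $\Phi$ is continuous, which is automatic for von Neumann algebras, then $\fL$ may be infinite.
\end{coro}
\begin{proof}
The map $\Phi$ is an affine order isomorphism, so in each case it maps $\simu(\fL)$ onto $\simu(\Phi(\fL))$.
By \eqref{eq:induced}, composition with $T$ is then a bijection between the feasible sets of the corresponding minimization problems.
\end{proof}

In Example~\ref{ex:bit} one has $\Runs(\omega_\lambda;\{[u]\})=\lambda$, since for an EVM this robustness equals $\sum_x\|\oM(x)\|-1$.
So the statement for $\Runs$ fails in dimension two.

\section{Uniqueness of the topology}\label{sec:top}

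\subsection{Quantum systems}

\begin{thm}[Uniqueness of the compact convex structure]\label{thm:quantum}
Let $\cH$ be a complex Hilbert space.
Every order isomorphism $\Phi$ from $\fM(\LH)$ onto an ordered compact convex set $S$ is an affine homeomorphism.
\end{thm}

In this subsection $E=\LH$, and $E_\ast$ is the space of self-adjoint trace-class operators.
Since $\dim E\neq2$, the map $\Phi$ is affine by Theorem~\ref{thm:main}.
Let $\cT$ be the topology on $\fM(E)$ that makes $\Phi$ a homeomorphism.
We have to show that $\cT$ is the weak topology.
We shall use the fact that, for any orthonormal basis $(e_j)$, an operator $b\ge0$ is the weak$\ast$ sum of the operators
\begin{equation}\label{eq:rankone}
b_j=b^{1/2}|e_j\rangle\langle e_j|b^{1/2},
\end{equation}
each of rank at most one.

\begin{lemm}\label{lem:lsc}
Every $\cT$-continuous increasing affine functional $G$ on $\fM(E)$ is weakly lower semicontinuous.
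\end{lemm}
\begin{proof}
The functional $G$ is bounded, and it preserves weak limits of monotone nets by Lemma~\ref{lem:mono}.
We may assume $G([u])=0$.
Using Proposition~\ref{prop:conical}, extend $G$ to a linear functional on $L$, and put $f(a)=G(\ev_a)$ for $a\in E_+$.
Then $f$ is positively homogeneous, $f(u)=0$, and
\begin{equation}\label{eq:Gf}
G([\oM])=\sum_xf(\oM(x))
\end{equation}
for every EVM.
Merging two outcomes does not increase $G$, so $f$ is subadditive.
By the Hahn--Banach theorem, at each norm interior point $a$ of $E_+$ there is a linear functional $\psi$ with $\psi\le f$ on $E_+$ and $\psi(a)=f(a)$.
Subtracting from $f$ such a functional for $a=u$ does not affect \eqref{eq:Gf}, so we may assume $f\ge0$.
Then $f\le\sup G$ on $[0,u]$, and hence every such $\psi$ is bounded.

We show that $\psi$ can be chosen in $E_\ast$.
Let $\psi_0\in E_\ast$ be the functional that agrees with $\psi$ on the compact operators.
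Let $0\le b\le u$, decompose $b$ as in \eqref{eq:rankone}, and put $b_J=\sum_{j\in J}b_j$ for finite sets $J$.
The classes of the discrete EVMs
\[
\big(b_J,\ (b_j)_{j\notin J},\ u-b\big)\qquad\text{and}\qquad\big((b_j)_{j\notin J},\ u-b+b_J\big)
\]
decrease as $J$ grows.
By \eqref{eq:gainfin} they converge weakly to $[(b,u-b)]$ and $[u]$, respectively, so the values of $G$ converge as well.
Merging the outcomes $j\notin J$ and using \eqref{eq:Gf} and $f\ge0$, we obtain
\[
\limsup_Jf(b_J)\le f(b),\qquad \lim_Jf(b-b_J)=0 .
\]
Consequently
\[
\psi_0(b)=\lim_J\psi(b_J)\le f(b),\qquad \psi(b)-\psi_0(b)=\lim_J\psi(b-b_J)\le0 .
\]
Thus $\psi\le\psi_0\le f$ on $E_+$, and $\psi_0(a)=f(a)$.

Let $G_0$ be the supremum of the functionals $\Pg(\E;\cdot)$ over all finite families $\E$ of elements of $E_\ast$ that are dominated by $f$ on $E_+$.
It is increasing and weakly lower semicontinuous.
By \eqref{eq:gainfin} and \eqref{eq:Gf}, we have $G_0\le G$ on finite-outcome classes, and hence everywhere by Theorem~\ref{thm:K}.3.
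By the previous paragraph, $G_0([\oM])=G([\oM])$ whenever all effects of $\oM$ are interior points of $E_+$.

The set $\{G_0=G\}$ contains the limit $\omega$ of any increasing net $(\omega_i)$ in it, because
$G(\omega)=\lim_iG_0(\omega_i)\le G_0(\omega)$.
For an arbitrary EVM $(\oM(x))_{x\in X}$, the classes of $(t\oM(x)+(1-t)u/|X|)_{x\in X}$ increase to $[\oM]$ as $t\uparrow1$.
So this set contains all finite-outcome classes.
By Theorem~\ref{thm:K}.3 it is the whole space.
\end{proof}

For a non-zero finite-rank projection $P$, let $\omega_P$ be the compression of $\omega=[\Gamma]$, that is, the class of $P\Gamma(\cdot)P$ as a measurement on $P\cH$.
We have $\Pg(\E;\omega_P)=\Pg(\E;\omega)$ when the operators in $\E$ are supported on $P\cH$.
Hence $\omega\mapsto\omega_P$ is well defined, increasing, and weakly continuous.
The compressions together determine $\omega$, since $\Pg$ is norm continuous in $\E$ and the finite-rank operators are dense in $E_\ast$.
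By Proposition~\ref{prop:standard} we regard $\omega_P$ as a measure on a base $K_P$ of the positive cone of $\mathcal L(P\cH)_{\mathrm{sa}}$.

\begin{lemm}\label{lem:max}
Every weak limit $\nu$ of classes of discrete EVMs with effects of rank at most one is a maximal element of $\fM(E)$.
\end{lemm}
\begin{proof}
The compression of each such class is carried by the rank-one elements of $K_P$.
These form a closed set, so $\nu_P$ is carried by them too.
They are extreme points of $K_P$, and a measure carried by the extreme points is maximal in the convex order.
Hence $\nu\preceq\nu'$ implies $\nu_P=\nu'_P$ for all $P$, and so $\nu=\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Give $\fM(E)\times\fM(E)$ the product of the weak topology and $\cT$, and let $\mathcal D$ be the closure of the diagonal.
Both topologies are compact Hausdorff, so it suffices to prove that $\mathcal D$ is the diagonal.
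Lemma~\ref{lem:lsc} and Theorem~\ref{thm:K}.4 give
\begin{equation}\label{eq:oneside}
(\omega,\gamma)\in\mathcal D\implies\omega\preceq\gamma .
\end{equation}

Fix $(\omega,\gamma)\in\mathcal D$.
Increasing finite-outcome approximations converge in both topologies, by Lemma~\ref{lem:mono}.
So there is a net of EVMs $\oM_i$ with $([\oM_i],[\oM_i])\to(\omega,\gamma)$.

Let $\varphi\in E_\ast$ have finite rank, and put $\E=(\varphi,0)$.
For each effect $b$ of $\oM_i$, choose an orthonormal basis in which the diagonal entries of $b^{1/2}\varphi b^{1/2}$ are all non-negative or all non-positive.
To obtain one, apply the discrete Fourier transform to an eigenbasis of the range of this finite-rank operator, which makes the diagonal constant there, and adjoin a basis of the kernel.
The pieces \eqref{eq:rankone} then satisfy $\sum_j(\tr\varphi b_j)^+=(\tr\varphi b)^+$.
Splitting every effect in this way gives a class $\nu_i$ of a discrete EVM with effects of rank at most one, such that
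\[
[\oM_i]\preceq\nu_i,\qquad\Pg(\E;\nu_i)=\Pg(\E;[\oM_i]).
\]
Along a subnet, $(\nu_i,\nu_i)$ converges to some $(\nu,\nu')\in\mathcal D$.
By \eqref{eq:oneside} and Lemma~\ref{lem:max}, $\nu=\nu'$.
Since the order is $\cT$-closed, $\gamma\preceq\nu'$.
Therefore
\[
\Pg(\E;\omega)\le\Pg(\E;\gamma)\le\Pg(\E;\nu)=\Pg(\E;\omega).
\]

As $\varphi$ was arbitrary, $\omega_P((k-t)^+)=\gamma_P((k-t)^+)$ for every finite-rank projection $P$, every affine function $k$ on $K_P$, and every $t\in\R$.
So $\omega_P$ and $\gamma_P$ have the same one-dimensional marginals, and they coincide by the Cram\'er--Wold theorem.
Hence $\omega=\gamma$.
\end{proof}

\subsection{A system with two topologies}

For general $E$, the order and the convex structure together do not determine the topology.

\begin{exam}\label{ex:predual}
Let $E=\R\oplus\ell^1$, with $E_+=\{(t,x)\mid\|x\|_1\le t\}$ and $u=(1,0)$.
The order unit norm is $|t|+\|x\|_1$.
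The sequence spaces $c_0$ and $c$ both have duals isometric to $\ell^1$, so $E$ has the two Banach preduals $\R\oplus_\infty c_0$ and $\R\oplus_\infty c$.
Both contain the state $\psi_0(t,x)=t$, and every state of $E$ is dominated by $2\psi_0$ on $E_+$.

A positive functional dominated by a normal one is normal.
Hence, for either predual, a measurement $\Gamma$ whose domain has a predual is weakly$\ast$ continuous if and only if $\psi_0\circ\Gamma$ is normal.
The two preduals therefore give the same w$\ast$-measurements and the same ordered convex set $\fM(E)$.

However, no affine bijection is a homeomorphism between the two weak topologies.
By Theorem~\ref{thm:affine}, it would give an affine bijection between the two sets of weakly$\ast$ continuous states.
These are copies of the unit balls of $c_0$ and $c$, and only the second has extreme points.\qed
\end{exam}

In particular, continuity cannot be omitted from the question of~\cite{K20}.
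Without it one recovers $E$, but not necessarily its predual.

\section{Concluding remarks}\label{sec:concl}

The measurement space was introduced with three structures: an order, a mixture, and a topology.
We have shown that the mixture always determines the order, that the order determines the mixture exactly when $\dim E\ne2$, and that either of them determines the order unit space $E$.
For quantum systems the order also determines the topology.
We have not resolved the following questions.
\begin{enumerate}[1.]
\item The parallelogram law uses only the independence axiom.
Compactness and the continuity axiom enter in the last step of the proof of Theorem~\ref{thm:main}.
Does that theorem hold for every convex set with a partial order satisfying independence?
\item For which $E$ is the topology unique?
Theorem~\ref{thm:quantum} and Example~\ref{ex:predual} show that both possibilities occur.
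\item The first question in the concluding section of~\cite{K20} asks which ordered compact convex sets are measurement spaces.
Apart from the classical bit, Theorem~\ref{thm:main} reduces this, up to affine order isomorphism, to a question about posets.
For quantum systems Theorem~\ref{thm:quantum} includes the topology in the reduction.
An intrinsic description of these posets is still missing.
\end{enumerate}

\appendix
\section{Proofs of Propositions~\ref{prop:standard} and~\ref{prop:conical}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
For $\mu\in\PK$, define a measurement $\Gamma_\mu\colon C(K)\to E$ by $\Gamma_\mu(h)=\int h(p)\,p\,d\mu(p)$.
Optimizing over continuous partitions of unity in \eqref{eq:gain} gives
\[
\Pg\big((\varphi_y)_y;[\Gamma_\mu]\big)=\int\max_y\varphi_y\,d\mu .
\]
Every linear functional on $W$ is the restriction of an element of $E_\ast$.
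Finite maxima of affine functions are uniformly dense among the continuous convex functions on $K$, and the latter span a dense subspace of $C(K)$.
By Theorem~\ref{thm:K}, the map $\mu\mapsto[\Gamma_\mu]$ is therefore injective, affine, and continuous, and it has the stated order property.
By \eqref{eq:gainfin} it sends $\sum_x\delta[\oM(x)]$ to $[\oM]$.
Since $\PK$ is compact, it is a homeomorphism onto a closed set.

Suppose an EVM $\oM$ satisfies $[\oM]\preceq[\Gamma_\mu]$.
If $\varphi\in E_\ast$ is non-positive on $Q$, testing with the family $(\varphi,0)$ gives $\varphi(\oM(x))\le0$ for all $x$.
By separation, $\oM(x)\in Q$, so $[\oM]$ lies in the image.
Theorem~\ref{thm:K}.3 now shows that the image is lower, and that it is all of $\fM(E)$ when $Q=E_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conical}]
Given $\omega$, take EVMs $\oM_i$ with $[\oM_i]\to\omega$, and put
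\[
\hat\omega(f)=\lim_i\sum_xf(\oM_i(x))\qquad(f\in\cV).
\]
By \eqref{eq:gainfin}, the limit exists and is a difference of two gain functionals evaluated at $\omega$.
Thus $\hat\omega\in L_+$ and $r(\hat\omega)=u$, and $\omega\mapsto\hat\omega$ is injective, affine, and $\sigma(L,\cV)$-continuous.

For $\mu\in L_+$ and a finite set $X$, the functional $q_\mu((f_x)_x)=\mu(\max_xf_x)$ on $\cV^X$ is sublinear.
Every linear functional dominated by $q_\mu$ has the form
\begin{equation}\label{eq:dom}
(f_x)_x\mapsto\sum_x\mu_x(f_x),\qquad\mu_x\in L_+,\quad\sum_x\mu_x=\mu .
\end{equation}
Positivity follows by testing on non-positive families, and the last equality by testing on constant families.

Suppose that $\mu\in L_+$ satisfies $r(\mu)=u$ but lies outside the compact convex image of $\fM(E)$.
Then there are $f=\max_{x\in X}\min_y\varphi_{x,y}\in\cV$ and $c<\mu(f)$ with $\hat\omega(f)\le c$ for all $\omega$.
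In particular, $\sum_x\min_y\varphi_{x,y}(\oM(x))\le c$ for every EVM indexed by $X$.
These EVMs form a weakly$\ast$ compact convex set.
The minimax theorem therefore gives $\psi_x\in\conv\{\varphi_{x,y}\}_y$ such that $\sum_x\psi_x(\oM(x))\le c$ for all of them.
By the Hahn--Banach theorem, some functional \eqref{eq:dom} agrees with $q_\mu$ at $(\psi_x)_x$.
Since $f\le\max_x\psi_x$ and $(r(\mu_x))_x$ is an EVM,
\[
\mu(f)\le\mu(\max_x\psi_x)=\sum_x\psi_x(r(\mu_x))\le c ,
\]
a contradiction.
This proves surjectivity.

If $[\oM]\preceq\omega$, the functional $(\varphi_x)_x\mapsto\sum_x\varphi_x(\oM(x))$ on $E_\ast^X$ is dominated by $q_{\hat\omega}$.
A Hahn--Banach extension to $\cV^X$ has the form \eqref{eq:dom} and gives the required decomposition.
Conversely, such a decomposition gives
\[
\Pg((\varphi_y)_y;\omega)=\sum_x\mu_x(\max_y\varphi_y)\ge\sum_x\max_y\varphi_y(\oM(x))
\]
for every finite family $(\varphi_y)_y$, so $[\oM]\preceq\omega$.
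\end{proof}

\end{document}
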